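\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rq}{\RR_{\Q}}

\begin{document}

\title[A short proof of the o-minimality of $\Rq$]{A short proof that
transition maps at non-resonant hyperbolic singularities are o-minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C64, 03C10, 30E15, 37C27}
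\keywords{Transition maps, o-minimal structures, preparation theorem}

\begin{abstract}
Kaiser, Rolin and Speissegger proved that transition maps at
non-resonant hyperbolic singularities are definable in a model
complete, o-minimal structure $\Rq$ with analytic cell decomposition.
We give a short proof of their theorem. A Phragm\'en--Lindel\"of
estimate shows that the truncation and translation conditions defining
$\Q$ hold automatically. An induction on the number of parameters then
writes every one-variable term as a monomial times a unit. We use no
resolution of singularities, no fiber cutting and no theorem of the
complement.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a hyperbolic saddle of a planar analytic vector field.
Following the flow past $p$, from a transversal of an incoming
separatrix to a transversal of an outgoing one, gives a
\textbf{transition map} $g:(0,\epsilon)\to(0,\infty)$. Suppose that $p$
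is \textbf{non-resonant}, meaning that its eigenvalues have irrational
ratio. By theorems of Dulac \cite{Dul} and Ilyashenko
\cite[Chapter 1]{Ily}, the following holds in suitable analytic charts:
\begin{itemize}
\item[(I)] $g(e^{-z})$ extends holomorphically to a \textbf{standard
quadratic domain} $\{\re z>c+C\sqrt{|\im z|}\}$, and it has there an
asymptotic expansion $\sum_j c_je^{-\nu_jz}$ with $c_j\in\RR$ and
$0<\nu_0<\nu_1<\cdots\to\infty$.
\end{itemize}

Let $\A_m$ be the algebra of germs in $m$ variables with the analogous
property (Definition \ref{df:A}). Kaiser, Rolin and Speissegger
\cite{KRS} define a subclass $\Q$ by two further conditions, which we
recall in Section \ref{sec:closure}. Their structure $\Rq$ expands the
ordered field of reals by all functions of class $\Q$ on the cubes
$[0,1]^m$, extended by $0$ outside the cubes. We reprove their main
results.

\begin{thmA}
$\Rq$ is model complete and o-minimal, and it has analytic cell
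decomposition.
\end{thmA}

\begin{thmB}
Every nonzero germ at $0^+$ of a one-variable function definable in
$\Rq$ has the form $x^rg(x)$ with $r\in\RR$, $g$ of class $\Q$ and
$g(0)\ne0$.
\end{thmB}

\begin{corI}
If $g:(0,\epsilon)\to(0,\infty)$ is a transition map satisfying
\textup{(I)}, then $g|_{(0,\delta)}$ is definable in $\Rq$ for all
$\delta<\epsilon$.
\end{corI}

The proof in \cite{KRS} has two parts. The first checks, one operation
at a time, that the two conditions on $\Q$ survive composition,
blow-ups, implicit functions and Weierstrass preparation. The second
follows van den Dries and Speissegger \cite{DS98} through resolution of
singularities, fiber cutting and Gabrielov's theorem of the complement.
Rolin and Servi \cite{RS} later axiomatized the second part, and
Gu\'enet \cite{Gue} weakened their axioms. These proofs use the same
three geometric tools, and for $\Rq$ they take the first part as input.
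Quantifier elimination is obtained in \cite{RS} afterwards, from
o-minimality, the preparation theorem of \cite{DS02} and a second
monomialization.

We replace both parts. First, we show that a function has a joint
asymptotic expansion exactly when it has one in each variable
separately. It follows that every germ in $\A_m$ is of class $\Q$,
which settles the points left open in Remarks 3.3 and 3.8 of
\cite{KRS}. The closure properties become statements about one
variable.

Second, we work in a nonstandard model and show that on a cut over a
finitely generated substructure, every nonzero term in one variable $t$
is a monomial times a unit. The main step applies Weierstrass
preparation to a \emph{parameter} $y$ instead of to $t$. This produces
factors $y-p(t)$ in which $p$ has fewer parameters, and such factors
can be handled with the mean value theorem. Quantifier elimination and
Theorems A and B follow directly.

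Several ingredients are borrowed. The use of Phragm\'en--Lindel\"of on
quadratic domains is Ilyashenko's \cite{Ily}, and testing for an
expansion with the operators $\prod(x\partial_x-\sigma)$ is standard
for polyhomogeneous functions \cite{Mel}. The shape of our prepared
functions comes from Parusi\'nski \cite{Par} and Lion and Rolin
\cite{LR}; D.~Miller \cite{Mil} deduces quantifier elimination and
o-minimality from such a preparation for Weierstrass systems.
Substructures of nonstandard analytic fields are studied by valuation
theory in \cite{DMM,CLR}. Closest to our second part is the work of
Rambaud \cite{Ram} and Nowak \cite{Now} on smooth quasianalytic
classes. Nowak also inducts on the number of infinitesimal generators,
starting from transformation to normal crossings, and Lemma
\ref{lem:shift} below is a counterpart of his theorem on an active
infinitesimal. Rambaud has announced an extension of his results to
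functions that are only continuous on the boundary \cite{Ram2}.

For Theorems A and B we assume only classical complex analysis, basic
model theory, a textbook criterion for a valued field to be real closed
and, for the analytic cells, o-minimal cell decomposition. No result of
\cite{KRS} is used. Sections \ref{sec:exp} and \ref{sec:closure}
contain the analysis. Prepared functions are introduced in Section
\ref{sec:cut}, the induction is carried out in Section \ref{sec:prep},
and the theorems are deduced in Section \ref{sec:omin}.

\section{Expansions on quadratic domains}\label{sec:exp}

We put $x_i=e^{-z_i}$ and regard functions of $x$ as functions of
$z\in\CC^m$. Thus $x^\alpha=e^{-\alpha\cdot z}$ and
$\|x\|=\max_ie^{-\re z_i}$. For $C>0$ let
\[
 \Omega_C:=\{z\in\CC:\ \re z>C\sqrt{|z|}\}.
\]
Every $\Omega_C$ contains a standard quadratic domain, and conversely.
The set $\Omega_C$ is connected, lies in $\{\re z>C^2\}$, and is closed
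under addition and under translation by positive reals. We have
$\lambda\Omega_C=\Omega_{C\sqrt\lambda}$ for $\lambda>0$, and if $B$ is
bounded, then $\Omega_D+B\subseteq\Omega_C$ for large $D$. By a
\textbf{quadratic domain} we mean a connected open subset of
$\{\re z>0\}$ containing some $\Omega_C$.

A subset of $[0,\infty)$ is \textbf{natural} if its bounded subsets are
finite. The additive monoid generated by finitely many natural sets is
natural. Below, $S$ denotes a natural set containing $0$.

\begin{df}\label{df:A}
A holomorphic function $f$ on $\Omega_C^m$ has an
\textbf{$S$-expansion} if for every $a>0$ there is a finite linear
combination $F_a$ of the $x^\alpha$, $\alpha\in S^m$, such that
$f-F_a=O(\|x\|^a)$ on $\Omega_D^m$ for some $D=D(a)$. The terms of
$F_a$ of degree less than $a$ are determined by $f$, and together they
form a formal series $Tf$. We let $\A_m$ be the set of germs at $x=0$
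of such functions, for all $S$, that are real at real points.
\end{df}

These are the real germs of the class $\A$ of
\cite[Definition 2.6]{KRS}.

\begin{lemma}\label{lem:PL}
Let $h$ have an $S$-expansion, with $|h|\le1$ on $\Omega_C^m$, and let
$Th$ be divisible by $X_1^\gamma$. Then for $D\ge5C$,
\[
 |h|\le|x_1|^{\gamma(1-4C/D)}\quad\text{on }
 \Omega_D\times\Omega_{5C}^{m-1}.
\]
In particular, $Th=0$ implies $h=0$.
\end{lemma}

\begin{proof}
Let $H:=\{\re\zeta\ge0\}$ and $\varphi(\zeta):=(2C+\sqrt\zeta)^2$, so
that $\re\varphi(\zeta)\ge\re\zeta$ on $H$. If $2C+\sqrt\zeta=p+iq$,
then
\[
 \re\varphi(\zeta)=(p-|q|)(p+|q|)\ge2C\sqrt{|\varphi(\zeta)|},
\]
so $\varphi(H)\subseteq\Omega_C$. Conversely, each $z\in\Omega_D$
equals $\varphi(\zeta)$ for $\zeta=(\sqrt z-2C)^2$, and
$\re\zeta\ge(1-4C/D)\re z$. So it suffices to prove
\begin{equation}\label{eq:PL}
 |h(\varphi(\zeta_1),\dots,\varphi(\zeta_m))|\le e^{-\gamma\re\zeta_1}
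 \quad\text{on }H^m.
\end{equation}

Fix $\zeta_2,\dots,\zeta_m$ and $0<\epsilon<1$, and put
\[
 F(\zeta):=h\bigl(\varphi(\zeta),\varphi(\zeta_2+\epsilon\zeta),\dots,
 \varphi(\zeta_m+\epsilon\zeta)\bigr).
\]
As $\zeta\to+\infty$ through real values, the arguments of $h$ have
bounded imaginary parts, while $|x_1|\le e^{-\zeta}$ and
$\|x\|\le e^{-\epsilon\zeta}$. The expansion of $h$ to order
$\gamma/\epsilon$ therefore gives $F(\zeta)=O(e^{-\gamma\zeta})$.

Thus $e^{\gamma\zeta}F(\zeta)$ has exponential type on $H$, is bounded
on the positive real axis, and has modulus at most $1$ on the imaginary
axis. By the Phragm\'en--Lindel\"of theorem it is bounded on each of
the two quadrants, and hence it has modulus at most $1$ on $H$. This
bound does not depend on $\epsilon$, and $\epsilon\to0$ gives
\eqref{eq:PL}.
\end{proof}

\begin{lemma}\label{lem:uniform}
There are $C^*=C^*(C)$ and, for each $\gamma\ge0$, constants $K,D$
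depending only on $C,S,\gamma$, with the following property. If $f$ has
an $S$-expansion, $|f|\le1$ on $\Omega_C^m$ and
$z'\in\Omega_{C^*}^{m-1}$, then there are $c_\sigma\in\CC$ with
$|c_\sigma|\le K$ and
\[
 \Bigl|f(z_1,z')-\sum_{\sigma\in S,\ \sigma<\gamma}c_\sigma x_1^\sigma
 \Bigr|\le K|x_1|^\gamma\quad\text{for }z_1\in\Omega_D.
\]
\end{lemma}

\begin{proof}
Choose $\gamma<\gamma'<\gamma''$ with
$S\cap(\gamma,\gamma'']=\emptyset$, and let
\[
 L:=\prod_{\sigma\in S,\ \sigma\le\gamma}(\partial/\partial z_1+\sigma).
\]
Choose $C_1$ such that closed unit discs centered in $\Omega_{C_1}$ lie
in $\Omega_C$, and put $C^*:=5C_1$. By Cauchy's estimates, $Lf$ is
bounded on $\Omega_{C_1}^m$ by a constant $K_1$ depending only on $L$,
and its expansion is obtained by applying $L$ termwise. So $T(Lf)$ is
divisible by $X_1^{\gamma''}$. For large $D$, Lemma \ref{lem:PL} gives
$|Lf|\le K_1|x_1|^{\gamma'}$ on $\Omega_D\times\Omega_{C^*}^{m-1}$.

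Fix $z'$. On holomorphic functions that are $O(|x_1|^{\gamma'})$ on
$\Omega_D$, the factor $\partial/\partial z_1+\sigma$ has the right
inverse $h\mapsto-\int_0^\infty e^{\sigma\xi}h(z_1+\xi)\,d\xi$, which
multiplies the implied constant by at most $1/(\gamma'-\sigma)$. Hence
$Lg=Lf$ for some $g$ with $|g|\le K_2|x_1|^{\gamma'}$. The difference
$f-g$ is a linear combination of the $x_1^\sigma$ with $\sigma\in S$,
$\sigma\le\gamma$, and it is bounded by $1+K_2$ on $\Omega_D$. All
norms on a finite-dimensional space are equivalent, so its coefficients
are bounded independently of $f$ and $z'$.
\end{proof}

We now add ordinary analytic variables $y=(y_1,\dots,y_n)$.

\begin{df}
Let $U=U_1\times\dots\times U_m\times V$, where the $U_i$ are quadratic
domains and $V\subseteq\CC^n$ is open. We let $\E_S(U)$ be the space of
bounded holomorphic functions $f(z,y)$ on $U$ such that every
\textbf{slice}, obtained by fixing all variables except one $z_i$, has
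an $S$-expansion. Taking all $S$, all $U$ with $0\in V$, and those $f$
that are real at real points, we obtain a set $\E_{m,n}$ of germs at
$(x,y)=0$.
\end{df}

\begin{prop}\label{prop:sep}
\begin{enumerate}
\item $\E_S(U)$ is closed under uniform limits.
\item Let $f\in\E_S(U)$ and $J\subseteq\{1,\dots,m\}$. There are
functions $f_\alpha$, $\alpha\in S^J$, of class $\E_S$ in the variables
other than $z_J$, such that for each $\gamma$ and some $D$,
\begin{equation}\label{eq:exp}
 f=\sum_{\alpha\in(S\cap[0,\gamma))^J}f_\alpha\,x_J^\alpha
 +O(\|x_J\|^\gamma)
\end{equation}
uniformly for $z_J\in\Omega_D^J$ and all values of the other variables.
\item $\A_m=\E_{m,0}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:uniform}, with $m=1$, to the slices. Their
coefficients depend continuously on $f$, and the remainder estimate
passes to uniform limits. This proves (1).

For $J=\{1\}$, the same lemma gives \eqref{eq:exp} with bounded
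$f_\sigma$. Each $f_\sigma$ is the uniform limit of
$x_1^{-\sigma}(f-\sum_{\tau<\sigma}f_\tau x_1^\tau)$ as $z_1\to+\infty$
through real values. So it is of class $\E_S$, by (1) and induction on
$\sigma$. Expanding the $f_\sigma$ in the next variable, and so on,
proves (2).

Finally, $\E_{m,0}\subseteq\A_m$ by (2), and $\A_m\subseteq\E_{m,0}$ by
Lemma \ref{lem:uniform}.
\end{proof}

By \eqref{eq:exp}, a germ in $\E_{m,n}$ extends continuously to
$x\ge0$, and its restriction to $x_J=0$ lies in $\E_{m-|J|,n}$. Note
that $\E_{0,n}$ is the ring of real convergent power series.

With the coefficients $f_\sigma$ for $J=\{i\}$, we put
\[
 \Delta_{i,\gamma}f:=x_i^{-\gamma}
 \Bigl(f-\sum_{\sigma<\gamma}f_\sigma x_i^\sigma\Bigr).
\]
This function is of class $\E_{S'}$ for some $S'$ once $U_i$ is
replaced by $\Omega_D$. We may also use $\Omega_D\cup\Sigma$, for any
half-strip $\Sigma=\{\re z>r,\ |\im z|<1\}\subseteq U_i$, because
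$\Sigma\setminus\Omega_D$ is bounded.

\section{Closure properties and the class $\Q$}\label{sec:closure}

Suppose that $S$ is a monoid. By Taylor's formula:
\begin{itemize}
\item[($*$)] if $h_1,\dots,h_p$ are functions of one variable with
$S$-expansions, and $\Phi$ is holomorphic near their limit at $x=0$,
then $\Phi(h_1,\dots,h_p)$ has an $S$-expansion.
\end{itemize}
So $\E_S(U)$ is an algebra, and its members that are bounded away from
zero are invertible. Below, $x'=(x_1,\dots,x_{m-1})$ and
$y'=(y_1,\dots,y_{n-1})$.

\begin{prop}\label{prop:closure}
\begin{enumerate}
\item Let $f\in\E_{l,p}$. For $i\le l$ let $g_i=x^{\alpha_i}u_i$, with
$0\ne\alpha_i\in[0,\infty)^m$, $u_i\in\E_{m,n}$ and $u_i(0)>0$. For
$j\le p$ let $h_j\in\E_{m,n}$ with $h_j(0)=0$. Then
$f(g,h)\in\E_{m,n}$.
\item If $f\in\E_{m,n}$, then so are $\partial f/\partial y_n$,
$x_i\,\partial f/\partial x_i$ and
$\int_0^1f(x,y',\theta y_n)\,d\theta$.
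\item If $m\ge1$ and $0\ne f\in\E_{m,n}$, then
$f=x_m^\sigma\bigl(f^0(x',y)+x_m^\delta f^1(x,y)\bigr)$ with
$\delta>0$, $0\ne f^0\in\E_{m-1,n}$ and $f^1\in\E_{m,n}$.
\item If $f\in\E_{m,n}$ and $f(0,0,y_n)\not\equiv0$, then $f=u\Pi$,
where $u\in\E_{m,n}$, $u(0)\ne0$, and $\Pi\in\E_{m,n-1}[y_n]$ is monic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose one $S$ for all the data, and let
$f\in\E_S(\Omega_C^l\times V)$. On a small enough domain,
$|u_i-u_i(0)|\le u_i(0)/2$, the map $h$ takes values in a compact
subset of $V$, and
$Z_i:=-\log g_i=\alpha_i\cdot z-\log u_i$ lies in $\Omega_{C+1}$. So
$f(g,h)$ is bounded and holomorphic there.

Consider a slice, say in $z_1$, and put $J:=\{i:\alpha_{i1}>0\}$. For
$i\in J$, the point $Z_i$ lies in any prescribed $\Omega_D$ once $z_1$
lies in a small enough quadratic domain. The other $Z_i$, and $h$,
converge to interior points of their domains as $x_1\to0$. Substitute
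into \eqref{eq:exp}. The remainder is bounded by a power of $|x_1|$
whose exponent tends to infinity with $\gamma$. Each other term is a
power of $x_1$ times a function to which ($*$) applies. So the slice
has an expansion with exponents in the monoid generated by $S$ and the
sets $\alpha_{ij}S$.

(2) On a smaller polydisc, the first and third functions are uniform
limits of difference quotients and of Riemann sums. The second is the
derivative of $f(\dots,x_i(1+y_{n+1}),\dots)$ at $y_{n+1}=0$.

(3) Take $V$ connected. By Lemma \ref{lem:PL}, applied to slices, some
coefficient $f_\sigma$ with respect to $x_m$ is nonzero. Take $\sigma$
minimal and $\delta>0$ with $S\cap(\sigma,\sigma+\delta)=\emptyset$.
Put $f^0:=f_\sigma$ and $f^1:=\Delta_{m,\sigma+\delta}f$.

(4) Choose a small $\rho>0$ such that $f(0,0,w)\ne0$ for
$0<|w|\le\rho$, and shrink the domain of $(x,y')$. By \eqref{eq:exp}
and Rouch\'e's theorem, $f(x,y',w)$ is then bounded away from zero on
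$|w|=\rho$ and has a fixed number of zeros $w_1,\dots,w_d$ inside, all
with $|w_j|<\rho/2$. Put $\Pi:=\prod_j(y_n-w_j)$ and $u:=f/\Pi$. For
$|y_n|<\rho/2$,
\[
 \sum_jw_j^k=\frac1{2\pi i}\oint_{|w|=\rho}
 w^k\,\frac{\partial_wf}{f}\,dw,\qquad
 u=\frac1{2\pi i}\oint_{|w|=\rho}\frac f\Pi\,\frac{dw}{w-y_n}.
\]
These integrals are uniform limits of Riemann sums. Hence the power
sums, then the coefficients of $\Pi$, and then $u$ are of class $\E_S$
for a suitable $S$. They are real at real points. Since
$\Pi(0,0,y_n)=y_n^d$, we have $u(0)\ne0$.
\end{proof}

\subsection*{The class $\Q$}
By \cite[Definition 5.1]{KRS}, a holomorphic function $f$ with germ in
$\A_m$ and $Tf=\sum c_\alpha X^\alpha$ is of class $\Q$ if, for all
$\gamma\in[0,\infty)^m$,
\begin{itemize}
\item[(TD)] $\sum_{\alpha\ge\gamma}c_\alpha X^{\alpha-\gamma}
=Tf_{[\gamma]}$ for a holomorphic $f_{[\gamma]}$ with germ in $\A_m$;
\item[(TE)] for each point $\kappa\in[0,\infty)^m$ of the domain of
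$f$, the translate $f_{[\gamma]}(\kappa+x)$ is defined and belongs to
$\A_m$.
\end{itemize}
Here $\kappa$ may have zero coordinates. As in the use made of (TE) in
\cite{KRS}, its nonzero coordinates are understood to be interior to
the domain. Let $\Q_{[0,1]^m}$ be the set of restrictions to $[0,1]^m$
of such functions whose domain includes the cube, the values on the
faces $x_i=0$ being limits \cite[Definition 7.1]{KRS}. These are the
primitive functions of $\Rq$. We need only two facts about them.

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item If $f\in\Q_{[0,1]^m}$ and $\kappa\in[0,1]^m$, then
$f(\kappa+\cdot)$ is given near $0$ by a germ in $\E_{l,m-l}$, whose
analytic variables are those with $\kappa_j>0$.
\item If $g\in\A_m=\E_{m,0}$, then $g(\epsilon x)\in\Q_{[0,1]^m}$ for
all small $\epsilon>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (TE) with $\gamma=0$ and Proposition \ref{prop:sep}(3),
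$f(\kappa+x)$ belongs to some $\E_S(\Omega_C^m)$. If $\kappa_j>0$, it
depends on $z_j$ only through $y_j=e^{-z_j}$, whose values cover a
punctured disc. Being bounded, it extends holomorphically to $y_j=0$.
The new slices are uniform limits of old ones, so they have
$S$-expansions.

(2) Let $g\in\E_S(\Omega_C^m)$, and fix a half-strip
$\Sigma=\{\re z>r,\ |\im z|<1\}$ in $\Omega_C$. The function
$g_{[\gamma]}:=\Delta_{1,\gamma_1}\cdots\Delta_{m,\gamma_m}g$ belongs
to some $\E_{S'}((\Omega_D\cup\Sigma)^m)$, and by uniqueness of
expansions it has the series required in (TD). Let
$\kappa\in[0,e^{-r})^m$, and regard the variables with $\kappa_j>0$ as
analytic ones. Then
$g_{[\gamma]}(\kappa+\cdot)\in\E_{l,m-l}\subseteq\E_{m,0}=\A_m$, which
is (TE). So any $\epsilon<e^{-r}$ works.
\end{proof}

\section{Prepared functions on a cut}\label{sec:cut}

Let $\LL$ be the language of $\Rq$. We obtain $\LL^+$ by adding the
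real constants, the reciprocal and all real powers, with value $0$
where they are undefined. \textbf{Terms} are $\LL^+$-terms. The graphs
of the new symbols are existentially $\LL$-definable: by Proposition
\ref{prop:Q}(2) this holds for constants and for $x^r$, $r>0$, on some
$(0,\epsilon]$, and every positive real is a quotient of two elements
of $(0,\epsilon]$.

Fix a $(2^{\aleph_0})^+$-saturated elementary extension $M$ of
$(\Rq,\log)$. Identities between germs and the theorems of calculus
transfer to definable functions in $M$. We write $a\ll b$, $a\asymp b$
and $a\sim b$ if $a/b$ is, respectively, infinitesimal, bounded and not
infinitesimal, and infinitesimally close to $1$. Let $v$ be the
valuation whose ring consists of the bounded elements.

A \textbf{substructure} is a finitely generated $\LL^+$-substructure
$A$ of $M$. It contains $\RR$, and its value group $v(A)$ is an ordered
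real vector space. By Proposition \ref{prop:Q}(2), the values of a germ
in $\E_{m,n}$ at infinitesimal points with $x\ge0$ are given by terms,
one for each sign pattern. So $A$ is closed under these germs.

\begin{lemma}\label{lem:rcf}
Every substructure is real closed.
\end{lemma}

\begin{proof}
An ordered field is real closed if it has a henselian convex valuation
ring with real closed residue field and divisible value group
\cite[Theorem 4.3.7]{EP}. Only henselianity needs a comment. Near a
real polynomial with a simple real root, that root is an analytic
function of the coefficients, and $A$ is closed under $\E_{0,n}$.
\end{proof}

Let $A$ be a substructure and $b\in M\setminus A$. The \textbf{cut}
$I=I(A,b)$ is the set of all $t\in M$ that lie on the same side as $b$
of each element of $A$. By saturation, $I$ is open, and we have
\textbf{overspill}: an $A$-definable set containing $I$ contains an
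open interval that includes $I$ and has endpoints in
$A\cup\{\pm\infty\}$. Unless we say otherwise, statements about
functions on $I$ are meant to hold at every point of $I$.

\begin{df}
Let $G$ be a set of positive functions on $I$ that is closed under
products and real powers; thus $G$ is a real vector space, written
multiplicatively. Put
\begin{align*}
 R(G)&:=\{f(\mu_1,\dots,\mu_l):\ l\ge0,\ f\in\E_{l,0},\
 \mu_i\in G\text{ infinitesimal}\},\\
 P(G)&:=\{\mu u:\ \mu\in G,\ u\in R(G)\text{ not infinitesimal}\}.
\end{align*}
The same formulas define subsets of $M$ when $G\subseteq M_{>0}$.
\end{df}

Proposition \ref{prop:closure}(1) translates as follows:
\begin{itemize}
\item[(S)] if $f\in\E_{l,p}$, the $\phi_i\in P(G)$ are positive and
infinitesimal, and the $\psi_j\in R(G)$ are infinitesimal, then
$f(\phi,\psi)\in R(G)$.
\end{itemize}
Hence $R(G)$ is a ring, and $P(G)$ is a group that is closed under real
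powers of its positive members. Moreover, $G'\subseteq P(G)$ implies
$R(G')\subseteq R(G)$ and $P(G')\subseteq P(G)$.

For $d\in A$, the \textbf{monomials with center $d$} form the space
\[
 G_d:=\{c\,|t-d|^\lambda:\ c\in A_{>0},\ \lambda\in\RR\}.
\]
An inequality between two of them that holds at $b$ holds on $I$. We
put
\[
 R:=\bigcup_{d\in A}R(G_d),\qquad P:=\bigcup_{d\in A}P(G_d),\qquad
 \HH=\HH(A,b):=P\cup\{0\},
\]
and we call the members of $P$ \textbf{prepared}. They have constant
nonzero sign. These sets are invariant under affine changes of $t$ with
coefficients in $A$.

The cut is \textbf{valuational} if $v(b-d)\notin v(A)$ for some
$d\in A$, and \textbf{immediate} otherwise. A \textbf{small coordinate}
is an infinitesimal function $w=(t-d)/r$ with $d,r\in A$, $r\ne0$. In
the notation $f(a,w)$ it is understood that $f\in\E_{l,1}$, that $a$ is
a tuple of positive infinitesimals of $A$, and that $w$ is a small
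coordinate. Such a function lies in $R(G_d)$.

\begin{lemma}\label{lem:center}
\begin{enumerate}
\item If $v(b-d)\notin v(A)$, then $R=R(G_d)$ and $P=P(G_d)$.
\item If the cut is immediate, then members of $R$ have the form
$f(a,w)$, and members of $P$ have the form $c\,f(a,w)$ with
$c\in A^\times$ and $f(0)=1$. One $w$ serves for finitely many
functions.
\item Finitely many members of $R$ and $P$ have a common center.
Bounded members of $P$ lie in $R$. If $\phi,\psi\in P$ and
$\phi\not\sim-\psi$, then $\phi+\psi\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $d'\ne d$, one summand in $t-d'=(t-d)+(d-d')$ is infinitesimal
relative to the other. So $G_{d'}\subseteq P(G_d)$.

(2) For every $d\in A$ there is $c\in A$ with $b-d\sim c$, and then
$b-(d+c)\ll b-d$. So, given finitely many centers $d_i$, there is
$d\in A$ with $b-d\ll b-d_i$ for all $i$. Put $r:=\min_i|d-d_i|$ and
$w:=(t-d)/r$. Then $|t-d_i|=|d-d_i|(1+e_iw)$ with $e_i\in A$ bounded.
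So the monomials with centers $d_i$ have the form $c\,f(a,w)$ with
$f(0)=1$. Now apply Proposition \ref{prop:closure}(1).

(3) The first claim follows from (1) and (2). They also show that a
bounded prepared function is $\mu u$ with $u\in R$ and with $\mu$ an
infinitesimal monomial or a bounded constant. In both cases $\mu\in R$.
For the last claim we may assume that $\psi/\phi$ is bounded. Then
$1+\psi/\phi$ lies in $R$ and is not infinitesimal.
\end{proof}

\begin{lemma}\label{lem:W}
If $f(0,Y)\not\equiv0$, then $f(a,w)$ is prepared.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:closure}(4) and Lemma \ref{lem:rcf}, $f(a,w)$
is the product of a non-infinitesimal member of $R$ and of factors
$w-p$ and $(w-p)^2+q^2$ with $p,q\in A$, $q\ne0$. The linear factors
are monomials up to sign. The quadratic ones are prepared by Lemma
\ref{lem:center}(3).
\end{proof}

\begin{df}
A substructure $A$ \textbf{admits preparation} if $R\subseteq\HH$ for
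every $b\in M\setminus A$.
\end{df}

\begin{lemma}\label{lem:field}
Suppose that $A$ admits preparation. Then $\HH$ is the set of
restrictions to $I$ of terms over $A$, and it is closed under
differentiation. Evaluation at $b$ is an isomorphism from $\HH$ onto
the substructure $A\langle b\rangle$ generated by $A$ and $b$. In
particular, $\HH$ is a real closed field.
\end{lemma}

\begin{proof}
Members of $\HH$ are given by terms. Conversely, $\HH$ contains $A$ and
$t$, and it is closed under products, reciprocals and powers. It is
closed under sums, because $\phi+\psi=\phi(1+\psi/\phi)$ and
$1+\psi/\phi\in R\subseteq\HH$ when $\psi/\phi$ is bounded.

Let $f\in\Q_{[0,1]^m}$ and $\phi\in\HH^m$. The functions $\phi_i$ and
$1-\phi_i$ have constant signs. So either $\phi$ avoids the cube on all
of $I$, and $f(\phi)=0$, or $\phi$ stays in the cube and is
infinitesimally close to a real point $\kappa$. In the second case,
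apply Proposition \ref{prop:Q}(1) and (S), after dropping any zero
arguments. This gives $f(\phi)\in R\subseteq\HH$. So $\HH$ contains all
terms.

If $\phi=c|t-d|^\lambda f(\mu)$ with $\mu_i=c_i|t-d|^{\lambda_i}$, then
\[
 (t-d)\phi'=c|t-d|^\lambda\Bigl(\lambda f+\sum_i\lambda_iX_i
 \frac{\partial f}{\partial X_i}\Bigr)(\mu)\in\HH
\]
by Proposition \ref{prop:closure}(2). Finally, evaluation at $b$ is
injective because prepared functions have no zeros.
\end{proof}

\section{Preparation over finitely generated substructures}
\label{sec:prep}

The next two lemmas show that a prepared function stays prepared when
we add a constant from a larger substructure.

\begin{lemma}\label{lem:shift}
Suppose that $A$ admits preparation and that $\dim v(A)<\infty$. Then
every $p\in\HH$ is either a constant in $A$ or of the form
\[
 p=p_0+c\,|t-d|^\lambda u
\]
with $p_0,c,d\in A$, $c\ne0$, $\lambda\ne0$, $u\in R(G_d)$ and
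$u\sim1$.
\end{lemma}

\begin{proof}
By overspill, a term over $A$ with derivative zero on $I$ is constant
on an interval that meets $A$, so its value lies in $A$. We may
therefore assume that $p'$ is prepared.

If the cut is immediate, write $p'=c\,f(a,w)$ with $w=(t-d)/r$ and
$f(0)=1$, and put $F(X,Y):=\int_0^1f(X,\theta Y)\,d\theta$. Then
$p-c(t-d)F(a,w)$ has derivative zero, and the lemma holds with
$\lambda=1$.

If the cut is valuational, we may assume that $b>0$ and
$v(b)\notin v(A)$. Each prepared function is then $\sim ct^\lambda$ for
a unique \emph{exponent} $\lambda$. By Lemmas \ref{lem:center}(1) and
\ref{lem:field}, it suffices to find $p_0\in A$ such that $p-p_0$ does
not have exponent $0$.

\smallskip\noindent\textbf{Case 1:} no positive element of $A$ lies
below $I$. We may assume that $p$ has exponent $0$, say
$p=c\,f(c_1t^{\lambda_1},\dots,c_lt^{\lambda_l})$. Since $I$ contains
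all sufficiently small positive elements of $M$, all $\lambda_i$ are
nonnegative. So $p$ has a limit $p_0\in A$ as $t\to0^+$ in $M$. Then
$p-p_0$ tends to $0$, so it does not have exponent $0$. If no element
of $A$ lies above $I$, the same argument works with $t\to\infty$.

\smallskip\noindent\textbf{Case 2:} $I$ lies between two positive
elements of $A$. Let $tp'\sim ct^\lambda$. By overspill there are
$t_1\ll b\ll t_2$ in $A_{>0}$ such that the term $p$ is differentiable
on $[t_1,t_2]$ and satisfies $\frac12<tp'/(ct^\lambda)<2$ there. We now
apply Cauchy's mean value theorem. If $\lambda>0$, it gives
$p(b)-p(t_1)\asymp cb^\lambda$, and we take $p_0:=p(t_1)$. If
$\lambda<0$, we take $p_0:=p(t_2)$ in the same way.

Suppose that $\lambda=0$. For every infinite $\tau\in A$ with
$0<\tau\le t_2/t_1$, the theorem gives
\[
 \tau^*:=\frac{p(\tau t_1)-p(t_1)}{c}\asymp\log\tau .
\]
So $\tau^*\in A$ is positive, infinite, and smaller than every positive
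real power of $\tau$. Iterating $\tau\mapsto\tau^*$ from $t_2/t_1$
produces infinitely many linearly independent elements of $v(A)$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:add}
Let $A'\subseteq A$ be substructures and $b\notin A$. Suppose that $A'$
admits preparation and that $\dim v(A')<\infty$. Then
$y-p\in\HH(A,b)$ for all $y\in A$ and $p\in\HH(A',b)$.
\end{lemma}

\begin{proof}
We may assume that $p$ is not constant. By Lemma \ref{lem:shift},
\[
 y-p=(y-p_0)-cs^\lambda f(c_1s^{\lambda_1},\dots,c_ls^{\lambda_l}),
\]
where $s=|t-d|$, $\lambda\ne0$ and $f(0)=1$. By Lemma
\ref{lem:center}(3), this is prepared over $A$ unless
$y-p_0\sim cs^\lambda$. In that case put
$r:=((y-p_0)/c)^{1/\lambda}\in A$. Then $s=r(1+w)$ for a small
coordinate $w$ over $A$, and the $a_i:=c_ir^{\lambda_i}$ are
infinitesimal. So $y-p=(y-p_0)\,h(a,w)$, where
\[
 h(X,Y):=1-(1+Y)^\lambda f\bigl(X_1(1+Y)^{\lambda_1},\dots,
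 X_l(1+Y)^{\lambda_l}\bigr).
\]
Since $h(0,Y)=1-(1+Y)^\lambda\not\equiv0$, Lemma \ref{lem:W} applies.
\end{proof}

\begin{thm}\label{thm:prep}
Let $A$ be a substructure generated by at most $k$ elements.
\begin{itemize}
\item[(a)] Every finite subset of $A^\times$ lies in $P(G)$ for some
subspace $G\subseteq A_{>0}$ with $\dim G\le k$. In particular,
$\dim v(A)\le k$.
\item[(b)] $A$ admits preparation.
\end{itemize}
\end{thm}

\begin{proof}
We use induction on $k$.

(a) If $k=0$, then $A=\RR$ and we take $G=\{1\}$. Otherwise we may
assume that $A=A'\langle b\rangle$, where $A'$ has $k-1$ generators and
$b\notin A'$. By the inductive hypothesis and Lemma \ref{lem:field},
the given elements are values at $b$ of functions prepared over $A'$,
with a common center $d$. These functions involve finitely many
monomials $c|t-d|^\lambda$. By the inductive hypothesis, their
coefficients $c$ lie in some $P(G')$ with $G'\subseteq A'_{>0}$ and
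$\dim G'\le k-1$. By (S), the space $G:=G'\cdot|b-d|^\RR$ works.

(b) Let $b\notin A$ and $\phi\in R$. We show that $\phi\in\HH$ in three
steps.

\smallskip\noindent\textbf{Step 1: coordinates.} We use Lemma
\ref{lem:center} and make an affine change of $t$. In the valuational
case, $t>0$, $v(b)\notin v(A)$ and
$\phi=f(c_1t^{\lambda_1},\dots,c_lt^{\lambda_l})$. In the immediate
case, $t$ is itself a small coordinate and $\phi=f(c_1,\dots,c_l,t)$.
To treat both cases at once, we write $[t]$ for an analytic argument
that is present only in the immediate case.

Choose $G$ as in (a) for $c_1,\dots,c_l$. Take a basis
$\xi_1,\dots,\xi_m,\nu_1,\dots,\nu_n$ of $G$ in which the $\nu_j$ span
$\{g\in G:g\asymp1\}$, so that $m+n\le k$. Write
$\nu_j=\kappa_j(1+y_j)$ with $\kappa_j$ real and $y_j\in A$
infinitesimal. Let $E$ be the span of the $\xi_i$, together with $t$ in
the valuational case. By Proposition \ref{prop:closure}(1), we can
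rewrite $\phi$ as a germ evaluated at $[t]$ and at finitely many
infinitesimals $e\nu^\gamma$ with $e\in E$.

The map $e\mapsto v(e(b))$ is injective, so it makes $E$ a
finite-dimensional ordered real vector space. Such a space is
lexicographically ordered: divide by an element of the largest
archimedean class, take standard parts, and repeat on the kernel. So
$E$ has a basis $x_1,\dots,x_q$ of infinitesimals with
$x_{i+1}\ll x_i^N$ for all $N$.

Each of our finitely many $e$ is $x^\beta$, where the last nonzero
entry of $\beta$ is positive. Replace every $x_{i+1}$ by
$x_{i+1}/x_i^N$, for one large $N$. The basis keeps its properties, and
$\beta_i$ becomes $\sum_{j\ge i}\beta_jN^{j-i}\ge0$. So by Proposition
\ref{prop:closure}(1),
\[
 \phi=f(x,y,[t])
\]
for a new germ $f$ that is analytic in $y$ and $[t]$. We may assume
that $f\ne0$.

\smallskip\noindent\textbf{Step 2: the leading monomial.} We claim that
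\[
 \phi=x^\alpha g(\eta,y,[t]),
\]
where $\eta$ is a tuple of infinitesimals in $E$, and $g$ is a germ
that is analytic in $y$ and $[t]$ and does not vanish identically for
$\eta=0$. This follows by induction on $q$, the case $q=0$ being
trivial. Write $f=x_q^\sigma(f^0+x_q^\delta f^1)$ as in Proposition
\ref{prop:closure}(3). By induction, $f^0=(x')^\beta g^0(\eta,y,[t])$.
Then
\[
 \phi=x_q^\sigma(x')^\beta
 \bigl(g^0(\eta,y,[t])+\eta_0f^1(x,y,[t])\bigr),
\]
where $\eta_0:=x_q^\delta(x')^{-\beta}\in E$ is infinitesimal. This has
the claimed form, with $(\eta,\eta_0,x)$ in place of $\eta$.

Since $x^\alpha$ is a monomial, it remains to show that
$g(\eta,y,[t])\in\HH$.

\smallskip\noindent\textbf{Step 3: removing a parameter.} Suppose first
that $n=0$. In the valuational case $g(0)\ne0$, so $g(\eta)$ is
prepared. In the immediate case $\eta$ is constant, and Lemma
\ref{lem:W} applies.

Now let $n\ge1$. Subtract suitable real multiples of $y_n$ from
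$y_1,\dots,y_{n-1}$ and $[t]$, so that $g$ does not vanish identically
on the $y_n$-axis. Since $y_n\in A$, this changes $t$ only by a
translation over $A$. By Proposition \ref{prop:closure}(4),
\[
 g(\eta,y,[t])=u\cdot\Pi(y_n),
\]
where $u\in R$ is not infinitesimal, and $\Pi$ is a monic polynomial
whose coefficients are germs evaluated at
$(\eta,y_1,\dots,y_{n-1},[t])$. These coefficients are terms in $t$
over the substructure $A'$ generated by
$\xi_1,\dots,\xi_m,y_1,\dots,y_{n-1}$.

Since $A'$ has at most $k-1$ generators, it satisfies (a) and (b). By
Lemma \ref{lem:field}, the coefficients of $\Pi$ lie in the real closed
field $\HH(A',b)$. So $\Pi(y_n)$ is a product of factors
\[
 y_n-p\qquad\text{and}\qquad(y_n-p)^2+\tilde p^{\,2},
 \qquad p,\tilde p\in\HH(A',b).
\]
The linear factors lie in $\HH(A,b)$ by Lemma \ref{lem:add}. The
quadratic ones then lie in $\HH(A,b)$ by Lemma \ref{lem:center}(3).
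\end{proof}

\section{Model completeness and o-minimality}\label{sec:omin}

By Theorem \ref{thm:prep} and Lemma \ref{lem:field}, every
quantifier-free $\LL^+$-formula in one variable, with parameters in a
substructure $A$, has constant truth value on each cut $I(A,b)$.

\begin{prop}\label{prop:QE}
For every quantifier-free $\LL^+$-formula $\theta(x,t)$ there are terms
$\tau_1(x),\dots,\tau_N(x)$ such that $\exists t\,\theta(x,t)$ is
equivalent in $\Rq$ to $\bigvee_i\theta(x,\tau_i(x))$. Hence $\Rq$
eliminates quantifiers in $\LL^+$, and every definable function is
piecewise given by finitely many terms.
\end{prop}

\begin{proof}
Suppose that $\theta(a,b)$ holds in $M$, and let $A$ be generated by
$a$. If $b\notin A$, then $\theta(a,t)$ holds on $I(A,b)$, and by
overspill it holds at a point of $A$. So in any case
$\theta(a,\tau(a))$ holds for some term $\tau$. By saturation, finitely
many terms suffice for all $a$. For the last assertion, apply this to a
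quantifier-free formula defining the graph of the function.
\end{proof}

\begin{proof}[Proof of Theorem A]
The graphs of all symbols of $\LL^+$ are existentially $\LL$-definable.
So every quantifier-free $\LL^+$-formula is equivalent to an
existential $\LL$-formula, and $\Rq$ is model complete by Proposition
\ref{prop:QE}.

Let $X\subseteq\RR$ be definable, and hence quantifier-free definable
in $\LL^+$. If $X$ had infinitely many boundary points, then its
extension to $M$ would have a boundary point $b\notin\RR$. But this
extension either contains or misses the open set $I(\RR,b)$. So $X$ has
finite boundary, and $\Rq$ is o-minimal.

Call a definable function \emph{piecewise analytic} if its domain is a
finite union of definable sets, on each of which it agrees with a
definable analytic function on an open neighborhood. This property is
preserved under composition. It holds for the field operations and the
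powers. It also holds for the primitive functions of $\Rq$: by
Proposition \ref{prop:Q}(1) they are analytic on each open face of the
cube, and we may compose with the projection onto that face. By
Proposition \ref{prop:QE}, all definable functions are piecewise
analytic.

Analytic cell decomposition now follows by induction on $n$. Finitely
many definable subsets of $\RR^{n+1}$ have a compatible cell
decomposition \cite[Chapter 3]{vdD}. Refine the induced decomposition
of $\RR^n$ to an analytic one that is compatible with the pieces of all
functions bounding the cells. The resulting cells in $\RR^{n+1}$ are
analytic.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $b>0$ be infinitesimal. By Proposition \ref{prop:QE}, the given
function agrees with a term on $I(\RR,b)$. By Theorem \ref{thm:prep}
and Lemmas \ref{lem:center}(1) and \ref{lem:field}, it is there either
$0$ or $t^rh(c_1t^{\lambda_1},\dots,c_lt^{\lambda_l})$, with real
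$c_i,\lambda_i>0$, $h\in\E_{l,0}$ and $h(0)\ne0$. By overspill the same
holds on a real interval $(0,\delta)$. The second factor lies in
$\E_{1,0}$ by Proposition \ref{prop:closure}(1), so it is of class $\Q$
by Proposition \ref{prop:Q}(2).
\end{proof}

\begin{proof}[Proof of the Corollary]
By (I), the germ of $g$ at $0$ lies in $\A_1$, and $g$ is analytic on
$(0,\epsilon)$. So by Proposition \ref{prop:Q}(2), $g$ is definable
near each point of the compact interval $[0,\delta]$.
\end{proof}

\end{document}
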